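# Asymptotic normality of the Pitman–Yor type estimator without tail assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franssen and van der Vaart proved that the empirical Bayes estimator of the Pitman–Yor type is asymptotically normal when the true distribution has a regularly varying tail satisfying two second-order conditions. We prove a Berry–Esseen inequality for this estimator with an absolute constant and no assumption on the tail. For prior precision zero we characterise all infinite discrete distributions for which the estimator is asymptotically normal. Under regular variation we also treat the unconstrained joint maximum likelihood estimator, evaluate the limiting variance in closed form, and find the limiting coverage of credible intervals.

## 1. Introduction

### 1.1 Setting and previous results

Take an i.i.d. sample of size $n\ge2$ from a discrete distribution $P=(p_j)$, with $p_j>0$. Let $N_j$ be the multiplicity of atom $j$, let $Z_l=\#\{j:N_j\ge l\}$, and let $K=Z_1$. The Pitman–Yor log likelihood for type $s$ and precision $M$ is
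$$\Lambda(s,M)=\sum_{i=1}^{K-1}\log(M+is)+\sum_{l\ge1}Z_{l+1}\log(l-s)-\sum_{i=1}^{n-1}\log(M+i).$$
For given $M\ge0$, let $\hat\sigma_n$ be its maximiser over $s\in[0,1]$. The score
$$S(s)=\sum_{i=1}^{K-1}a_s(i)-\sum_{l\ge1}\frac{Z_{l+1}}{l-s},\qquad a_s(i)=\frac{i}{M+is},$$
is strictly decreasing, so $\{\hat\sigma_n\le s\}=\{S(s)\le0\}$ for $0<s<1$.

Put $\alpha(u)=\#\{j:p_j\ge1/u\}$. Franssen and van der Vaart [7, Theorem 1] assume that, for some $\gamma\in(0,1)$, $\beta<\gamma$ and a slowly varying $C^1$ function $L$,
$$|\alpha(u)-u^\gamma L(u)|\le Cu^\beta,\qquad |L'(u)|\le C_\delta u^{-1+\delta}\quad\text{for all }\delta>0.\tag{1}$$
They prove $\sqrt{\alpha(n)}(\hat\sigma_n-\sigma_{0,n})\Rightarrow N(0,\tau_1^2/\tau_2^4)$. Here $\sigma_{0,n}\to\gamma$ is deterministic, and $\tau_1,\tau_2$ are given by infinite series; we recall these quantities in Section 5. Under (1) they also prove a Bernstein–von Mises theorem. Under a further condition on $L$, they allow $M$ to be estimated in a compact interval. To my knowledge this is the strongest known distributional result for fixed $P$.

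Other work on the estimator includes the following.

- Favaro and Naulet [6] obtain a convergence rate, and Balocchi, Favaro and Naulet [2] obtain consistency and posterior asymptotics, for power-law tails with a controlled remainder.
- Koriyama, Matsuda and Komaki [13] prove mixed normality when the data come from the Pitman–Yor model itself. They leave unresolved whether the variance in [7] agrees with theirs, that is, whether $\tau_1=\tau_2$.
- Ascolani, Beraha and Favaro [1] find first-order limits of the joint estimator when $K$ grows regularly and the frequency spectrum converges suitably. They do not obtain limit distributions.

On the probabilistic side, normal approximations for arbitrary $P$ are known for $K$ and for small counts [10, 3]. Garza and Wang [8] prove a functional central limit theorem for occupancy sums with fixed weights under regular variation. Mirakhmedov [14] gives Berry–Esseen bounds for general occupancy sums, but these do not apply to a fixed $P$ [14, Remark 3.2].

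### 1.2 New results

Let $\xi_j$ be independent Poisson variables with means $\lambda_j=np_j$. Define
$$z_l=\sum_j\Pr(\xi_j\ge l),\qquad k=\lceil z_1\rceil,\qquad \mu(s)=\sum_{i=1}^{k-1}a_s(i)-\sum_{l\ge1}\frac{z_{l+1}}{l-s}.$$
If $\mu(0+)>0$, then $\mu$ has a unique zero $\sigma_n\in(0,1)$. For $M=0$ this condition says only that $k\ge2$.

For a function $h$ on $\{0,1,\dots\}$ with bounded increments, put
$$V(h)=\sum_j\operatorname{Var}h(\xi_j),\qquad v(h)=\min_b\sum_j\operatorname{Var}\big(h(\xi_j)-b\xi_j\big)=V(h)-\frac1n\Big(\sum_j\operatorname{Cov}(h(\xi_j),\xi_j)\Big)^2.$$
Note that $\sqrt v$ is a seminorm. Let
$$g_s(m)=\sum_{l=1}^{m-1}\frac1{l-s},\qquad f_s(m)=a_s(k)1_{m\ge1}-g_s(m),\qquad B(s)=a_s(k)+\frac1{1-s},$$
$$\omega_n=\frac{\sqrt{v(f_{\sigma_n})}}{-\mu'(\sigma_n)},\qquad \varepsilon_n=\frac{B(\sigma_n)}{\sqrt{v(f_{\sigma_n})}},\qquad D(t)=\sum_j\frac{(tp_j)^2}{2}e^{-tp_j}.$$
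Thus $D(t)$ is the expected number of species seen exactly twice in a sample of Poisson$(t)$ size.

**Theorem 1 (uniform Berry–Esseen bound).** There is an absolute constant $C$ such that, for every discrete $P$, every $n\ge2$ and every $M\ge0$ with $\mu(0+)>0$,
$$\sup_{s\ge0}\Big|\Pr(\hat\sigma_n\le s)-\Phi\Big(\frac{s-\sigma_n}{\omega_n}\Big)\Big|\le C\varepsilon_n,\qquad\text{and}\qquad \varepsilon_n\le\frac8{\sqrt{D(2n)}}.$$
If $M\le k\sigma_n$, the supremum may be taken over all real $s$. As a bound uniform in $P$, the order $D(2n)^{-1/2}$ cannot be improved by any choice of centring and scaling.

In particular, $P$ and $M$ may depend on $n$.

**Theorem 2 (when normality holds).** Fix $P$ with infinite support.

(a) Fix $M\ge0$ and suppose $D(t)\to\infty$. Then for large $n$ the zero $\sigma_n$ exists and $M\le k\sigma_n$, and $(\hat\sigma_n-\sigma_n)/\omega_n\Rightarrow N(0,1)$. This applies whenever $p_{j+1}/p_j\to1$. It also applies if $\alpha$ is regularly varying with index in $(0,1]$, and the Kolmogorov distance is then $O(\alpha(n)^{-1/2})$.

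(b) Let $M=0$. There exist constants $b_n$ and $d_n>0$ with $(\hat\sigma_n-b_n)/d_n\Rightarrow N(0,1)$ **if and only if** $\varepsilon_n\to0$. In particular, if $\lim p_{j+1}/p_j$ exists, asymptotic normality holds exactly when this limit is $1$.

Part (a) covers, for example, $p_j\propto e^{-\sqrt j}$ and $p_j\propto 1/(j\log^2(j+1))$, as well as tails with no index at all.

**Theorem 3 (regular variation alone).** Let $\alpha$ be regularly varying with index $\gamma\in(0,1)$, and fix $M\ge0$.

(a) We have $\sqrt{\alpha(n)}(\hat\sigma_n-\sigma_{0,n})\Rightarrow N(0,\tau_1^2/\tau_2^4)$, where
$$\tau_2^2=\frac{\pi\,\Gamma(1-\gamma)}{\gamma\sin\pi\gamma},\qquad \tau_1^2=(1-2^{-\gamma})\,\tau_2^2.$$
Equivalently,
$$\sqrt K(\hat\sigma_n-\sigma_{0,n})\Rightarrow N\Big(0,\ (1-2^{-\gamma})\frac{\gamma\sin\pi\gamma}{\pi}\Big).$$

(b) The same holds for the first coordinate of any joint maximiser of $\Lambda$ over the full parameter set $\{0\le s<1,\ M>-s\}$. Such a maximiser exists with probability tending to one.

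(c) Give $s$ a prior with a bounded density that is positive and continuous at $\gamma$. The total variation distance between the posterior and $N(\hat\sigma_n,1/(\alpha(n)\tau_2^2))$ tends to zero in probability. The equal-tailed credible interval of level $2\Phi(z)-1$ contains $\sigma_{0,n}$ with probability tending to
$$2\Phi\big(z/\sqrt{1-2^{-\gamma}}\big)-1.$$

So $\tau_1^2<\tau_2^2/2$ for every $\gamma$, which settles the comparison left open in [13]. A 95% credible interval has limiting coverage above 99.4%.

Dropping (1) matters even when $p_j\sim cj^{-1/\gamma}$. For $p_j\propto\exp(-\gamma^{-1}\lceil\log^2j\rceil^{1/2})$, the function $\alpha$ has jumps of order $u^\gamma/\log u$, which (1) forbids.

## 2. A Berry–Esseen bound for occupancy sums

In Sections 2 and 3, $c$ and $C$ denote positive absolute constants. Write $\Delta h(m)=h(m+1)-h(m)$. Call $h$ *admissible* if
$$h(0)=0,\qquad|\Delta^dh(m)|\le(m+1)^{-d}\quad(m\ge0,\ d=1,2,3).$$

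**Proposition 4.** Let $h$ be admissible with $v=v(h)>0$. Put $T=\sum_j(h(N_j)-\mathbb Eh(\xi_j))$ and $W=(K-z_1)^2/k$. Then for every real $x$,
$$|\Pr(T\le x)-\Phi(x/\sqrt v)|\le\frac C{\sqrt v},\qquad \Pr(|T-x|\le1+W)\le\frac C{\sqrt v}.$$

The proof uses Bartlett's Fourier representation of a conditioned sum, as in [9, 14]. The difficulty is that a few cells may carry most of the sample. We need a bound for each cell's characteristic function that decays fast enough to be integrated on its own.

### 2.1 One cell

Let $\xi$ be Poisson$(\lambda)$ and $\pi_m=\Pr(\xi=m)$. The monic Charlier polynomials $H_d$ form an orthogonal basis, with
$$\mathbb EH_d(\xi)^2=d!\lambda^d,\qquad \mathbb E[F(\xi)H_d(\xi)]=\lambda^d\,\mathbb E\Delta^dF(\xi).$$
Let $F_{\ge d}$ be the part of $F$ of order at least $d$ in this basis. Parseval's identity for $F$ and for $\Delta^dF$ gives
$$\mathbb EF_{\ge d}(\xi)^2=\sum_{i\ge d}\frac{\lambda^i}{i!}\big(\mathbb E\Delta^iF(\xi)\big)^2\le\lambda^d\,\mathbb E\big(\Delta^dF(\xi)\big)^2.$$
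In particular,
$$\operatorname{Cov}(F(\xi),\xi)=\lambda\mathbb E\Delta F(\xi),\qquad \lambda(\mathbb E\Delta F(\xi))^2\le\operatorname{Var}F(\xi)\le\lambda\mathbb E(\Delta F(\xi))^2.\tag{2}$$
Since $\mathbb E[1/((\xi+1)\cdots(\xi+d))]\le\lambda^{-d}$, we have $\mathbb E(\xi+1)^{-d}\le\min(1,d!\lambda^{-d})$. Hence, for admissible $h$,
$$\mathbb Eh_{\ge d}(\xi)^2\le C\min(\lambda^d,\lambda^{-d}),\qquad d=1,2,3.\tag{3}$$

Set
$$X=\xi-\lambda,\quad \beta=\mathbb E\Delta h(\xi),\quad R=h(\xi)-\mathbb Eh(\xi)-\beta X=h_{\ge2}(\xi),\quad r=\mathbb ER^2,$$
and $U=1_{\xi\ge1}-\Pr(\xi\ge1)$. For real $y,t,\theta$ define
$$q=\lambda y^2+t^2r,\qquad \varphi_\theta=\mathbb Ee^{\mathrm i(yX+tR)+\theta U},\qquad\chi=\mathbb Ee^{\mathrm iyX},\qquad \psi=\chi e^{-t^2r/2}.$$

**Lemma 5.** There are absolute constants $c_1>0$ and $t_0\in(0,1/4]$ with the following property. Put $\rho(q)=(1+c_1q)^{-3/2}$. For $|y|\le4$ and $|t|,|\theta|\le t_0$,
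$$|\psi|\le e^{-cq}\le\rho(q),\qquad|\varphi_0-\psi|\le C|t|\min(q,q^{-3/2}),\qquad|\varphi_\theta|\le\rho(q)\,e^{C\theta^2\mathbb EU^2}.$$

*Proof.* **Step 1: $\mathbb ER^4\le Cr$.** View $R$ as a function of $m$. Its increments are at most $2$ in absolute value. On $J=\{m\ge0:|m-\lambda|\le\lambda/2+1\}$ they are at most $C/(1+\lambda)$, so $R$ oscillates by at most $C$ on $J$. Chebyshev's inequality gives $\Pr(\xi\in J)\ge1/2$, and $r\le C$ by (3). Hence $|R|\le C_0$ on $J$, for an absolute $C_0\ge1$.

Outside $J$, each step away from $J$ multiplies $\pi_m$ by at most $2/3$. On either side of $J$, let $m_0$ be the nearest point with $|R(m_0)|>C_0$, if there is one. The points from $m_0$ outwards contribute at most
$$\pi_{m_0}\sum_{i\ge0}(C_0+2+2i)^4(2/3)^i\le C\pi_{m_0}\le Cr$$
to $\mathbb ER^4$. All remaining points contribute at most $C_0^2r$. This proves the claim, and hence also $\mathbb E|R|^3\le Cr$.

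**Step 2: comparison of $\varphi_0$ and $\psi$.** Take $|t|\le1$. Since $1-\cos y\ge cy^2$ for $|y|\le4$, we have $|\psi|\le e^{-cq}$. Taylor expansion and Step 1 give
$$\varphi_0-\psi=\mathrm it\,\mathbb E[e^{\mathrm iyX}R]-\tfrac12t^2\,\mathbb E[(e^{\mathrm iyX}-\chi)R^2]+O(|t|^3r).$$
Because $R$ is orthogonal to $1$ and $X$, (3) gives
$$|\mathbb Ee^{\mathrm iyX}R|\le\tfrac12y^2\,\mathbb EX^2|R|\le\tfrac12y^2\sqrt{(\lambda+3\lambda^2)r}\le C\lambda y^2.$$
By Cauchy–Schwarz and Step 1, the second term is at most $Ct^2|y|\sqrt{\lambda r}\le C|t|q$. So $|\varphi_0-\psi|\le C|t|q$.

Now let $q\ge1$. By (3), $q\le C\lambda$ and $|\chi|\le Ce^{-cq}$. Write $R=\frac12(\mathbb E\Delta^2h(\xi))H_2(\xi)+h_{\ge3}(\xi)$. Since $\mathbb E[e^{\mathrm iyX}H_2(\xi)]=\lambda^2(e^{\mathrm iy}-1)^2\chi$ and $|\mathbb E\Delta^2h(\xi)|\le2\lambda^{-2}$,
$$|\varphi_0-\psi|\le|t|\,|\mathbb Ee^{\mathrm iyX}R|+t^2r\le C|t|\big(|\chi|+\lambda^{-3/2}\big)\le C|t|q^{-3/2}.$$

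**Step 3: the bound on $\varphi_\theta$.** Take $c_1=c/3$, with $c$ from the bound on $|\psi|$. Then $e^{-cq}\le\rho(q)^2$. Also $\rho(q)(1-\rho(q))\ge\eta\min(q,q^{-3/2})$ for an absolute $\eta>0$. Therefore
$$e^{-cq}+\eta\min(q,q^{-3/2})\le\rho(q).\tag{4}$$
If $q\le1$, then $\mathbb EU=0$ and $\mathbb E(yX+tR)^2=q$ give
$$|\varphi_\theta-\varphi_0|\le|\theta|\sqrt{q\,\mathbb EU^2}+\theta^2\mathbb EU^2\le\tfrac12\eta q+C\theta^2\mathbb EU^2.$$
For small $t_0$, Step 2 and (4) yield $|\varphi_\theta|\le\rho(q)+C\theta^2\mathbb EU^2$. This suffices because $\rho(q)\ge\rho(1)$.

If $q>1$, then $|\varphi_\theta-\varphi_0|\le2|\theta|\mathbb E|U|\le4t_0e^{-\lambda}\le Ct_0q^{-3/2}$. For small $t_0$, Step 2 and (4) yield $|\varphi_\theta|\le\rho(q)$. ∎

### 2.2 Proof of Proposition 4

Attach the index $j$ to the quantities of cell $j$. Let $b=n^{-1}\sum_j\lambda_j\beta_j$. Then $|b|\le1$ and $v=\sum_j[\lambda_j(\beta_j-b)^2+r_j]$. For $|u|\le\pi$ and $|t|\le t_0$, put $y_j=u+t(\beta_j-b)$. Then $|y_j|\le4$ and
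$$Q:=\sum_jq_j=nu^2+vt^2.$$
With $\Sigma=\sum_j\xi_j$,
$$\sum_j(y_jX_j+tR_j)=t\sum_j\big(h(\xi_j)-\mathbb Eh(\xi_j)\big)+(u-tb)(\Sigma-n).$$
Given $\Sigma=n$, the vector $(\xi_j)$ has the law of $(N_j)$. Hence
$$\mathbb Ee^{\mathrm itT+\theta(K-z_1)}=\frac1{2\pi\Pr(\Sigma=n)}\int_{-\pi}^\pi\prod_j\varphi_{\theta,j}\,du,\qquad\Pr(\Sigma=n)\ge\frac c{\sqrt n}.\tag{5}$$
The series above converge absolutely almost surely. The infinite product is justified by dominated convergence, since $\sum_j|U_j|\le\Sigma+n$.

Let $\Pi=\prod_j(1+c_1q_j)\ge1+c_1Q$. Since $\min(q,q^{-3/2})\le C\rho(q)\log(1+c_1q)$, telescoping and Lemma 5 give
$$\Big|\prod_j\varphi_{0,j}-\prod_j\psi_j\Big|\le C|t|\,\Pi^{-3/2}\log\Pi\le C|t|(1+Q)^{-5/4}.$$

Put $\kappa(y)=e^{\mathrm iy}-1-\mathrm iy+y^2/2$, so that $|\kappa'(y)|\le y^2/2$. Compare
$$\prod_j\psi_j=e^{-Q/2+\sum_j\lambda_j\kappa(y_j)}\qquad\text{with}\qquad e^{-vt^2/2}\,\mathbb Ee^{\mathrm iu(\Sigma-n)}=e^{-Q/2+n\kappa(u)}.$$
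Both have modulus at most $e^{-cQ}$. Since $|y_j-u|\le2|t|$, their exponents differ by at most $|t|\sum_j\lambda_j(y_j^2+u^2)\le2|t|Q$. So the two expressions differ by at most $2|t|Qe^{-cQ}$.

Using the second expression as the integrand in (5) gives exactly $e^{-vt^2/2}$. Consequently
$$|\mathbb Ee^{\mathrm itT}-e^{-vt^2/2}|\le C|t|\sqrt n\int_{\mathbb R}(1+vt^2+nu^2)^{-5/4}du\le C|t|(1+vt^2)^{-3/4}.$$
By Esseen's smoothing inequality [15], the Kolmogorov distance is at most
$$C\int_{-t_0}^{t_0}(1+vt^2)^{-3/4}dt+\frac C{t_0\sqrt v}\le\frac C{\sqrt v}.$$

For the second assertion take $\theta=\pm t_0/\sqrt k$. As $\sum_j\mathbb EU_j^2\le k$, Lemma 5 and (5) give
$$|\mathbb Ee^{\mathrm itT+\theta(K-z_1)}|\le C\sqrt n\int_{\mathbb R}(1+Q)^{-3/2}du\le\frac{C}{1+vt^2}.$$
Esseen's concentration inequality [15] states that a finite measure $\mathfrak m$ satisfies $\mathfrak m[x,x+1]\le C\int_{-t_0}^{t_0}|\hat{\mathfrak m}(t)|\,dt$. Thus
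$$\mathbb E\big[e^{t_0\sqrt W}1_{x\le T\le x+1}\big]\le C/\sqrt v\quad\text{for all }x.$$
Splitting according to $l\le W<l+1$ gives
$$\Pr(|T-x|\le1+W)\le\frac C{\sqrt v}\sum_{l\ge0}(l+2)e^{-t_0\sqrt l}\le\frac C{\sqrt v}.\qquad∎$$

## 3. Proof of Theorem 1

**The bound on $\varepsilon_n$.** We have $\Delta f_s(0)=a_s(k)$ and $\Delta f_s(m)=-1/(m-s)$ for $m\ge1$. So $\Delta^2f_s(0)=-B(s)$. After subtracting any affine function from $f_s$, one of the values at $0,1,2$ therefore has modulus at least $B(s)/4$. Also $\min(\pi_0,\pi_1,\pi_2)\ge\pi_0\pi_2=\pi_1^2/2$. Summing over cells gives
$$v(f_s)\ge B(s)^2D(2n)/64.\tag{6}$$

**The score at a fixed point.** For $i\ge1$,
$$|a_s(i)-a_s(k)|=\frac{M|i-k|}{(M+is)(M+ks)}\le a_s(k)\frac{|i-k|}k.$$
It follows that
$$S(s)=\mu(s)+\sum_j\big(f_s(N_j)-\mathbb Ef_s(\xi_j)\big)+\mathcal R,\tag{7}$$
where $|\mathcal R|\le a_s(k)\big(1+(K-k)^2/k\big)\le3B(s)(1+W)$.

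The function $f_s/(54B(s))$ is admissible. Indeed, for $d\le3$ we have $|\Delta^df_s(m)|\le4B(s)$ when $m\le1$, and $|\Delta^df_s(m)|\le2(m-1)^{-d}$ when $m\ge2$, while $B(s)\ge1$. The two parts of Proposition 4 now give, for every $s\in(0,1)$,
$$\Big|\Pr(\hat\sigma_n\le s)-\Phi\Big(\frac{-\mu(s)}{\sqrt{v(f_s)}}\Big)\Big|\le\frac{CB(s)}{\sqrt{v(f_s)}}.\tag{8}$$

**Linearisation.** Abbreviate $\sigma=\sigma_n$, $B=B(\sigma)$, $v=v(f_\sigma)$ and $I=-\mu'(\sigma)$. Since $k\ge2$ and $a_\sigma(i)\ge(i/k)a_\sigma(k)$ for $i\le k$,
$$I=\sum_{i<k}a_\sigma(i)^2+\sum_l\frac{z_{l+1}}{(l-\sigma)^2}\ge\frac{k\,a_\sigma(k)^2}8+\frac{z_2}{(1-\sigma)^2}.$$
By (2) and the identity $\lambda\pi_m=(m+1)\pi_{m+1}$,
$$v\le\sum_j\lambda_j\mathbb E(\Delta f_\sigma(\xi_j))^2\le z_1a_\sigma(k)^2+\frac{2z_2}{(1-\sigma)^2}\le8I.\tag{9}$$

Let $s>0$ satisfy $\delta:=B|s-\sigma|\le1/2$; this forces $s<1$. The numbers $1/a_\sigma(i)=\sigma+M/i$ for $i\le k$, and $l-\sigma$ for $l\ge1$, are all at least $1/B$. Replacing $\sigma$ by $s$ therefore changes each of their reciprocals by a relative amount at most $2\delta$. With (2) and (9), this gives
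$$B(s)\le2B,\qquad-\mu(s)=I(s-\sigma)(1+O(\delta)),\qquad V(f_s-f_\sigma)\le32\delta^2I.\tag{10}$$

Take $s=\sigma+x\omega_n>0$ with $|x|\le x_0:=c/\varepsilon_n$, for a small $c$. Then $\delta=|x|\varepsilon_nv/I\le8|x|\varepsilon_n$. By the seminorm property, (9) and (10),
$$|\sqrt{v(f_s)}-\sqrt v|\le16|x|\varepsilon_n\sqrt v,\qquad \frac{-\mu(s)}{\sqrt{v(f_s)}}=x\big(1+O(|x|\varepsilon_n)\big).$$
So (8) gives
$$|\Pr(\hat\sigma_n\le s)-\Phi(x)|\le C\varepsilon_n(1+x^2e^{-x^2/8})\le C\varepsilon_n.$$
The range $|x|>x_0$ follows from monotonicity and $\Phi(-x_0)\le C\varepsilon_n$. The point $s=0$ follows by right continuity.

If $M\le k\sigma$, then $B\ge1/(2\sigma)$. As $B\omega_n\le8\varepsilon_n$, we get $\sigma/\omega_n\ge1/(16\varepsilon_n)$. Hence $\Phi(-\sigma/\omega_n)\le C\varepsilon_n$, which covers $s<0$.

**Sharpness.** Let $M=0$ and let $P$ be uniform on $m$ points, where $n\to\infty$ and $n^2/(2m)\to d\ge1$. By the Poisson limit in the birthday problem, $\Pr(Z_3=0)\to1$ and $Z_2\Rightarrow\text{Poisson}(d)$. On $\{Z_3=0\}$ the estimator is a function of $Z_2$. So for large $n$ its law has an atom of mass at least $c/\sqrt d$, and its Kolmogorov distance to every continuous law is at least half of that. Meanwhile $D(2n)\to4d$, and $d$ is arbitrary. ∎

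## 4. Proof of Theorem 2

From now on $P$ is fixed, and constants are only required to be independent of $n$ and $j$. Infinite support implies $z_2\to\infty$ and $k\to\infty$.

### 4.1 Part (a)

The function $z(t)=\sum_j(1-e^{-tp_j})$ satisfies $z'(t)=\int_t^\infty2D(u)u^{-2}du$. So $D(t)\to\infty$ implies $tz'(t)\to\infty$, and hence $k/\log n\to\infty$. If $M>0$, then $z_l\le k$ and $\sum_lz_l=n$ give, for large $n$,
$$\mu(M/k)\ge\frac{k(k-1)}{4M}-2k(1+\log n)-2>0.$$
Thus $\sigma_n$ exists and $M\le k\sigma_n$; for $M=0$ this is immediate. Theorem 1 applies.

Finally, $D(t)\ge c(\alpha(2t)-\alpha(t))$. This tends to infinity if $p_{j+1}/p_j\to1$. It is of order $\alpha(t)$ under regular variation with positive index.

### 4.2 Part (b)

Sufficiency follows from Theorem 1. For necessity, assume that $\hat\sigma_n$ is asymptotically normal under some centring and scaling.

Keep the abbreviations $\sigma,B,I$. Now $B=1/(\sigma(1-\sigma))$. Put $h=f_\sigma/B$, $V_n=V(h)$ and $Y_j=h(\xi_j)-\mathbb Eh(\xi_j)$. Then $v(h)=\varepsilon_n^{-2}$ and
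$$\Delta h(0)=1-\sigma,\qquad\Delta h(1)=-\sigma,\qquad|\Delta h(m)|\le\frac3{B(m+1)}\quad(m\ge2).\tag{11}$$
By (2), $|\operatorname{Cov}(Y_j,\xi_j)|\le2$ and $\operatorname{Var}Y_j\le C\min(\lambda_j,\lambda_j^{-1})$. In particular, $V_n$ is bounded if $\lim p_{j+1}/p_j<1$, so the last sentence of (b) will follow from the first and from (a).

Choose $J$ with $\sum_{j>J}p_j\le1/4$. Cauchy–Schwarz on the cells $j>J$ gives $V_n-v(h)\le8J^2/n+V_n/2$. It therefore suffices to prove $V_n\to\infty$.

**Claim.** Along any sequence of sample sizes tending to infinity on which $V_n$ is bounded,
$$\sum_je^{-\lambda_j}\min(1,\lambda_j^2)\to0.\tag{12}$$
If also $\limsup\sigma_n<1$ along this sequence, then
$$\sum_je^{-\lambda_j}\min(1,\lambda_j)\to0.\tag{13}$$

*Proof.* We may pass to subsequences. Assume that $\sum_jY_j\Rightarrow Y$, that $\sigma_n$ converges, and that $(z_1-k)(1-\sigma)\to\zeta$.

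We first remove the Poissonisation, using a device from [3]. The vectors $(N_j)_{j>J}$ and $(\xi_j)_{j>J}$ have the same conditional law given their totals. The totals are binomial and Poisson, and $d_{TV}(\mathrm{Bin}(n,p),\mathrm{Poi}(np))\le p$ by [4]. So these vectors are within total variation distance $\sum_{j>J}p_j$.

Suppose $u_n(0)=0$ and $|\Delta u_n(m)|\le C/(m+1)$. For each fixed $j$ we have $u_n(N_j)-u_n(\xi_j)\to0$ in probability, because $N_j/\xi_j\to1$. Letting $J\to\infty$ shows that $\sum_ju_n(N_j)$ and $\sum_ju_n(\xi_j)$ have the same limit laws under any common centring.

Fix $x$ and put $s=\sigma+xB/I$. Since $I/B^2\ge(k-1)(1-\sigma)^2+z_2\sigma^2\to\infty$, (10) gives
$$\mu(s)/B\to-x,\qquad V\big((f_s-f_\sigma)/B\big)\le32x^2B^2/I\to0.$$
For $M=0$ the remainder in (7) equals $(z_1-k)/s$. Applying the preceding paragraph to $h$ and to $(f_s-f_\sigma)/B$ gives $S(s)/B\Rightarrow Y+\zeta-x$. Therefore
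$$(I/B)(\hat\sigma_n-\sigma)\Rightarrow Y+\zeta.$$
By convergence of types, $Y$ is normal, possibly degenerate.

Suppose $\lambda_{j(n)}\to\lambda\in(0,\infty)$ along a further subsequence. Then $Y_{j(n)}$ converges to a discrete law, which is nondegenerate because $\Delta^2h(0)=-1$. This law is a convolution factor of the law of $Y$, contradicting Cramér's theorem that factors of a normal law are normal. Hence $\max_j\operatorname{Var}Y_j\to0$.

When the row sums of an infinitesimal array of independent variables have a normal or degenerate limit, the normal convergence criterion [11, Theorem 5.15] gives
$$\sum_j\Pr(|Y_j|\ge\eta)\to0\quad\text{for every }\eta>0.$$
(Our rows may be truncated where the remaining variance tends to zero.) By (11), $|Y_j|\ge1/4$ for at least one of the values $\xi_j=0,1,2$. Likewise $|Y_j|\ge(1-\sigma)/2$ for at least one of $\xi_j=0,1$. These facts give (12) and (13). ∎

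Now suppose that $V_n$ is bounded along a subsequence, on which we may assume $\sigma_n\to\sigma_\infty$. We construct larger sample sizes that violate the Claim.

Let $\mathcal A=\{j:\lambda_j>1\}$, so that $A=|\mathcal A|\to\infty$. Let $\ell_d=\sum_{j\notin\mathcal A}\lambda_j^d>0$ for $d=1,2$. By (12), $\sum_{j\in\mathcal A}e^{-\lambda_j}\to0$ and $\ell_2\to0$.

For $j\in\mathcal A$, the lower bound in (2) gives $\operatorname{Var}g_\sigma(\xi_j)\ge\Pr(\xi_j\ge2)^2/\lambda_j\ge c/\lambda_j$. Since $g_\sigma/B=(1-\sigma)1_{m\ge1}-h$, this yields $c/(B^2\lambda_j)\le2\operatorname{Var}Y_j+2e^{-\lambda_j}$. For $j\notin\mathcal A$ we have $\operatorname{Var}Y_j\ge c(1-\sigma)^2\lambda_j$. Thus
$$B^{-2}\sum_{j\in\mathcal A}\lambda_j^{-1}\le C,\qquad(1-\sigma)^2\ell_1\le C.\tag{14}$$

Let $n^*=\theta n$ for an integer $\theta=\theta_n\to\infty$, and mark quantities at sample size $n^*$ with a star. By (2) and (11),
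$$\operatorname{Var}Y_j^*\le Ce^{-\lambda_j}+\frac C{(B^*)^2\lambda_j}\quad(j\in\mathcal A),\qquad \operatorname{Var}Y_j^*\le(1-\sigma^*)^2\theta\lambda_j+\theta^2\lambda_j^2\quad(j\notin\mathcal A).$$
Summing and using (14),
$$V_{n^*}\le C+C(B/B^*)^2+(1-\sigma^*)^2\theta\ell_1+\theta^2\ell_2.\tag{15}$$

**Case $\sigma_\infty<1$.** By (13), $\ell_1\to0$. Take $\theta=\lfloor1/\ell_1\rfloor$. Eventually $k\ge A$ and $k^*\le A+1$. The equation defining $\sigma$ is
$$k-1=\sum_lz_{l+1}\frac{\sigma}{l-\sigma}.$$
Since $z_l^*\ge z_l$, comparison with the starred equation gives $\sigma^*\le\sigma A/(A-1)$. Hence $\limsup\sigma^*<1$ and $B/B^*=O(1)$. Also $\theta^2\ell_2\le(\theta\ell_1)^2\le1$, so $V_{n^*}$ is bounded by (15). But the sum in (13) at sample size $n^*$ is at least $\theta\ell_1/e\to1/e$. This contradicts the Claim.

**Case $\sigma_\infty=1$.** Take $\theta=\lfloor\ell_2^{-1/2}\rfloor$, so that $\theta\lambda_j\le1$ for $j\notin\mathcal A$. Put
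$$G=\sum_j\mathbb Eg_\sigma(\xi_j)=\frac{k-1}\sigma\ge\frac{z_2}{1-\sigma}.$$
Then $A\le Cz_2=o(k)$. Since $k\le A+\ell_1+1$, eventually $\ell_1\ge k/2$, and so $k^*\ge\theta\ell_1/2\ge\theta k/4$.

For $m\ge2$ we have $g_\sigma(m)\asymp(1-\sigma)^{-1}+\log m$, uniformly in $\sigma$. Hence $\mathbb Eg_\sigma(\xi)\asymp(1-\sigma)^{-1}+\log\lambda$ for $\lambda\ge1$. We use this on $\mathcal A$, and $g_\sigma(m)\le m(m-1)/(1-\sigma)$ off $\mathcal A$, to get
$$\sum_j\mathbb Eg_\sigma(\xi_j^*)\le CG\log\theta+\frac{\theta^2\ell_2}{1-\sigma}\le Ck\log\theta.$$
At $s=1-(1-\sigma)/\sqrt\theta$ we have $g_s\le\sqrt\theta\,g_\sigma$. Therefore, eventually,
$$\mu^*(s)\ge\theta k/4-1-Ck\sqrt\theta\log\theta>0.$$
So $1-\sigma^*\le(1-\sigma)/\sqrt\theta$. By (14) and (15), $V_{n^*}$ is bounded. But the sum in (12) at sample size $n^*$ is at least $\theta^2\ell_2/e\to1/e$. This again contradicts the Claim.

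Hence $V_n\to\infty$. ∎

## 5. Proof of Theorem 3

Write $\alpha_n=\alpha(n)$, and write $\mathbb E_\lambda$ for expectation under Poisson$(\lambda)$. Let
$$\bar f_s(m)=\sum_{l=0}^{m-1}\frac1{s-l},\qquad e_n(s)=\sum_j\mathbb E\bar f_s(\xi_j)=\frac{z_1}s-\sum_{l\ge1}\frac{z_{l+1}}{l-s}.$$
The function $e_n$ is the function $E_{0,n}$ of [7], and $\sigma_{0,n}$ is its zero. The constants of [7] are $\tau_1^2=\lim V(\bar f_\gamma)/\alpha_n$ and $\tau_2^2=-\lim e_n'(\gamma)/\alpha_n$.

### 5.1 Part (a)

**Limits of sums.** Let $\nu_n=\alpha_n^{-1}\sum_j\delta_{\lambda_j}$ and $\nu(d\lambda)=\gamma\lambda^{-\gamma-1}d\lambda$. Then $\nu_n[x,\infty)=\alpha(n/x)/\alpha_n\to\nu[x,\infty)$.

Choose $\gamma/2<\gamma_-<\gamma<\gamma_+<1$. Potter's bounds [5, Theorem 1.5.6], together with $\alpha(u)=0$ for $u<1$, give
$$\nu_n[x,\infty)\le C\max(x^{-\gamma_-},x^{-\gamma_+})$$
for all $x>0$ and large $n$.

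Suppose $F_n\to F$ pointwise and $|F_n(m)|\le C\log(1+m)$. Then $\mathbb E_\lambda F_n$ and $\operatorname{Var}_\lambda F_n$ converge locally uniformly in $\lambda$ and are $O(\min(\lambda,\lambda^{\gamma/2}))$. The tail bound makes the contributions near $0$ and $\infty$ uniformly small. Hence
$$\frac1{\alpha_n}\sum_j\mathbb EF_n(\xi_j)\to\int\mathbb E_\lambda F\,d\nu,\qquad\frac{V(F_n)}{\alpha_n}\to\int\operatorname{Var}_\lambda F\,d\nu.\tag{16}$$
In particular $k/\alpha_n\to\Gamma(1-\gamma)$. Also $K/\alpha_n\to\Gamma(1-\gamma)$ almost surely [12].

**The constants.** For $0<\operatorname{Re}w<1$, define $\mathcal M_s(w)=\int_0^\infty(\mathbb E_\lambda\bar f_s)\lambda^{-w-1}d\lambda$. Integrating $\mathbb E_\lambda\bar f_s=\sum_{m\ge0}\Pr_\lambda(\xi>m)/(s-m)$ term by term gives
$$\mathcal M_s(w)=\frac1w\sum_{m\ge0}\frac{\Gamma(m+1-w)}{m!\,(s-m)}=\frac{\Gamma(-w)\Gamma(w)\Gamma(-s)}{\Gamma(w-s)}.\tag{17}$$
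For the last equality, expand $(1-x)^{w-1}$ in the beta integral $\int_0^1x^{-s-1}(1-x)^{w-1}dx$ for $s<0$, and continue analytically in $s$.

By (16), $e_n/\alpha_n$ and its derivative converge locally uniformly to $\mathcal E(s)=\gamma\mathcal M_s(\gamma)$ and its derivative. The function $\mathcal E$ is strictly decreasing. By (17) it vanishes at $\gamma$, and
$$\tau_2^2=-\mathcal E'(\gamma)=\gamma\Gamma(\gamma)\Gamma(-\gamma)^2=\frac{\pi\Gamma(1-\gamma)}{\gamma\sin\pi\gamma}.$$

Next consider the Sibuya probabilities $q_s(m)=s\Gamma(m-s)/(m!\,\Gamma(1-s))$, $m\ge1$. They satisfy $\partial_s\log q_s=\bar f_s$ and $\int\Pr_\lambda(\xi=m)\,d\nu=\Gamma(1-\gamma)q_\gamma(m)$. Since $q_s(m)=O(m^{-1-s})$ locally uniformly in $s$, we may differentiate $\sum_mq_s(m)=1$ twice. This gives
$$\int\mathbb E_\lambda\bar f_\gamma^2\,d\nu=-\int\mathbb E_\lambda\,\partial_s\bar f_s\big|_{s=\gamma}\,d\nu=\tau_2^2.$$

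On the line $w=\gamma/2+\mathrm iy$, the numbers $-w$ and $w-\gamma$ are complex conjugates. So (17) reduces to $|\mathcal M_\gamma(w)|=|\Gamma(-\gamma)\Gamma(w)|$. Apply the Mellin–Plancherel identity first to $\mathbb E_\lambda\bar f_\gamma$ and then to $e^{-\lambda}$:
$$\int(\mathbb E_\lambda\bar f_\gamma)^2d\nu=\frac{\gamma\Gamma(-\gamma)^2}{2\pi}\int_{\mathbb R}|\Gamma(\gamma/2+\mathrm iy)|^2dy=\gamma\Gamma(-\gamma)^2\int_0^\infty e^{-2\lambda}\lambda^{\gamma-1}d\lambda=2^{-\gamma}\tau_2^2.$$
Subtracting gives $\tau_1^2=(1-2^{-\gamma})\tau_2^2$.

**The limit law.** Since $0\le1/s-a_s(i)\le M/(is^2)$, we have $|\mu-e_n|+|\mu'-e_n'|=O(\log n)$ locally uniformly on $(0,1)$. It follows that
$$\sigma_n\to\gamma,\qquad \sigma_n-\sigma_{0,n}=O(\log n/\alpha_n),\qquad-\mu'(\sigma_n)/\alpha_n\to\tau_2^2.$$
By (16), $V(f_{\sigma_n})/\alpha_n\to\tau_1^2$. By (2), $|\operatorname{Cov}(f_{\sigma_n}(\xi_j),\xi_j)|\le C(1-e^{-\lambda_j})$, so
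$$V(f_{\sigma_n})-v(f_{\sigma_n})\le Ck^2/n=o(\alpha_n).$$
Hence $\alpha_n\omega_n^2\to\tau_1^2/\tau_2^4$, and Theorem 2(a) proves (a).

**Two consequences.** By (6), (7), (16) and Proposition 4, $S(s)/\alpha_n\to\mathcal E(s)$ in probability for each $s\in(0,1)$. Also, comparing terms shows that $S'(s)=S'(\gamma)(1+O(|s-\gamma|))$ near $\gamma$, with a nonrandom constant. Taking difference quotients over $[\gamma-\delta,\gamma+\delta]$ and letting $\delta\downarrow0$ gives
$$-S'(s_n)/\alpha_n\to\tau_2^2\ \text{ in probability, whenever }s_n\to\gamma\text{ in probability}.\tag{18}$$

### 5.2 Part (b)

With probability tending to one, $2\le K<n$. On this event the likelihood is at most a data-dependent constant times $\min(M+s,1-s)/(M+2)$, so a maximiser exists. Denote any maximiser by $(s,M)$, and write $S_M$ for the score at precision $M$.

As in [1], we start from the likelihood equation for the precision:
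$$\sum_{i=1}^{K-1}\frac1{M+is}=\Psi(M):=\sum_{i=1}^{n-1}\frac1{M+i}.\tag{19}$$
If $s>0$, then also $S_M(s)=0$. By (19) this reads
$$S_0(s)=\frac Ms\Psi(M),\qquad\text{where}\quad 0<\Psi(M)\le\frac1{1-s}+1+\log n.\tag{20}$$

**Consistency when $M\ge0$.** By (19), $M\Psi(M)\le K$. The function $M\Psi(M)$ is increasing and is at least $M\log(n/(M+1))$. Since $K/n\to0$, for each $\delta>0$ we have $M\le\delta K$ with probability tending to one. Then, for fixed $s'\in(0,1)$,
$$0\le S_0(s')-S_M(s')\le\frac{\delta K}{s'^2}\log(1+1/\delta).$$
As $\delta$ is arbitrary, $S_M(s')/\alpha_n\to\mathcal E(s')$ in probability. Monotonicity gives $s\to\gamma$ in probability.

**Consistency when $M<0$.** Here $s>0$ and $|M|<s$. So (20) gives
$$S_0(s)\le0,\qquad S_0(s)+\frac1{1-s}\ge-1-\log n.$$
Both left sides are decreasing in $s$, because $Z_2\ge1$. After division by $\alpha_n$, both converge pointwise in probability to $\mathcal E$. Again $s\to\gamma$ in probability.

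**Conclusion.** If $1\le M\le K$, then (19) gives
$$\log\frac n{2M}\le\frac1s\log\frac{2K}M,\qquad\text{so}\qquad M^{1-s}\le4Kn^{-s}=n^{o_P(1)}.$$
Thus, in all cases, (20) yields $S_0(s)=O_P(n^\delta)$ for every $\delta>0$. By (18), $s$ differs from the zero of $S_0$ by $O_P(n^\delta/\alpha_n)$. This is $o_P(\alpha_n^{-1/2})$ when $\delta<\gamma/2$, so (b) follows from (a).

### 5.3 Part (c)

Let $\varpi$ be the prior density. The posterior density of $x=\sqrt{\alpha_n}(s-\hat\sigma_n)$ is proportional to $\varpi(\hat\sigma_n+x/\sqrt{\alpha_n})e^{\mathcal L_n(x)}$, where
$$\mathcal L_n(x)=\Lambda(\hat\sigma_n+x/\sqrt{\alpha_n},M)-\Lambda(\hat\sigma_n,M).$$
Every subsequence has a further subsequence on which $\hat\sigma_n\to\gamma$ and $-S'(\gamma)/\alpha_n\to\tau_2^2$ almost surely. Along it, $\mathcal L_n(x)\to-\tau_2^2x^2/2$ for all $x$. Concavity gives $\mathcal L_n(x)\le-c|x|$ for $|x|\ge1$ and large $n$. Dominated convergence now proves convergence in total variation.

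The endpoints of the credible interval are therefore
$$\hat\sigma_n\pm\frac{z+o_P(1)}{\tau_2\sqrt{\alpha_n}}.$$
By (a), the coverage of $\sigma_{0,n}$ tends to $2\Phi(z\tau_2/\tau_1)-1$, and $\tau_1/\tau_2=\sqrt{1-2^{-\gamma}}$. ∎
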